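\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{property}[theorem]{Property}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title[Sharp $L^4$ Estimates for Conical Square Functions]{Sharp $L^4$ Estimates for Conical Square Functions in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1982, C\'ordoba showed that the square function attached to $N$ equal sectors of the frequency plane is bounded on $L^4$ up to a power of $\log N$. For smooth projections onto $N$ arbitrary finitely overlapping cones, the sharp bound $(\log N)^{1/2-1/p}$ is now known for $2\leq p<4$, as is a restricted type bound $(\log N)^{1/4}$ at $p=4$. The strong type endpoint has remained open in every dimension. We settle it: the exponent $1/4$ fails, and the correct order of growth is $(\log N)^{1/2}$. We also show that for sharp cutoffs to $N$ disjoint planar sectors the correct order is $\log N$, which gives the optimal form of C\'ordoba's inequality and the endpoint of Meyer's vector-valued inequality.
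\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
Write $T_m$ for the Fourier multiplier operator with symbol $m$, and consider the square function
\begin{equation}\label{squareFn}
Sf=\Big(\sum_{j=1}^N|T_{m_j}f|^2\Big)^{1/2}.
\end{equation}
If the $m_j$ are the indicators of disjoint axis-parallel rectangles, then $S$ is bounded on $L^p$ for $2\leq p<\infty$, uniformly in $N$. This is due to Rubio de Francia \cite{RdF} on the line and to Journ\'e \cite{Journe} in higher dimensions.

When the $m_j$ are supported on cones with vertex at the origin, the situation is different. Lacunary sectors still give uniform bounds \cite{NSW}, but in general the construction from Fefferman's disc multiplier theorem \cite{Fefferman} forces the norm of $S$ to grow with $N$ for every $p>2$. In \cite{Cordoba}, C\'ordoba divided the plane into $N$ equal sectors and proved that
\begin{equation}\label{cordobaBound}
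\norm{Sf}_4\leq C(\log N)^{\alpha}\norm{f}_4
\end{equation}
for some absolute constant $\alpha$. The exponent $p=4$ is critical, since beyond it the norm grows like a power of $N$.

Accomazzo, Di Plinio, Hagelstein, Parissis and Roncal \cite{ADHPR} considered arbitrary finitely overlapping sectors. For smooth $m_j$ they proved the sharp estimates
\begin{align}
\norm{Sf}_p&\leq C_p(\log N)^{\frac12-\frac1p}\norm{f}_p,\qquad 2\leq p<4,\label{subcritical}\\
\norm{S(f\one_E)}_4&\leq C(\log N)^{\frac14}|E|^{\frac14}\norm{f}_\infty.\label{restricted}
\end{align}
The recent survey of Di Plinio and Parissis \cite{DP} states these estimates for cones in $\RR^n$, and records that the strong type endpoint $p=4$ is open for all $n\geq2$. Both \eqref{subcritical} and \eqref{restricted} suggest that the endpoint norm should be $(\log N)^{1/4}$. We shall see that it is not.

\subsection{New Results}
For a unit vector $v$ and $0<\delta\leq1$, let $C(v,\delta)$ be the cone of all $\xi\neq0$ with $\big\|\xi/\|\xi\|-v\big\|<\delta$. We say that $m\in C^\infty(\RR^n\setminus\{0\})$ is \emph{adapted} to $C(v,\delta)$ if it vanishes outside this cone and
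\begin{equation*}
|(\xi\cdot\nabla)^a\partial^\beta m(\xi)|\leq(\delta\|\xi\|)^{-|\beta|},\qquad a+|\beta|\leq4n.
\end{equation*}
The usual homogeneous cutoffs are bounded multiples of adapted functions. Throughout, $N\geq3$.

\begin{theorem}\label{smoothThm}
Let $n\geq2$.
\begin{enumerate}[label=(\roman*)]
\item Let $m_j$ be adapted to $C(v_j,\delta_j)$ for $1\leq j\leq N$, and suppose that no point lies in more than $K$ of these cones. Then
\begin{equation}\label{smoothBound}
\norm{Sf}_{L^4(\RR^n)}\leq C_{n,K}(\log N)^{1/2}\norm{f}_{L^4(\RR^n)}.
\end{equation}
\item Let $v_1,\ldots,v_N$ be equally spaced on a great circle, and let $A\geq2$. If $m_j$ equals $1$ on $C(v_j,1/N)$ and vanishes outside $C(v_j,A/N)$, then $\norm{S}_{L^4\to L^4}\geq c_A(\log N)^{1/2}$ for all large $N$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{roughThm}
Let $m_1,\ldots,m_N$ be the indicators of disjoint sectors in $\RR^2$ with vertex at the origin. Then
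\begin{equation}\label{roughBound}
\norm{Sf}_{L^4(\RR^2)}\leq C\log N\norm{f}_{L^4(\RR^2)}.
\end{equation}
If the sectors divide the plane into $N$ equal parts, then $\norm{S}_{L^4\to L^4}\geq c\log N$.
\end{theorem}

Thus the best exponent in \eqref{cordobaBound} is $\alpha=1$. Our last result concerns the inequality from Meyer's lemma (see \cite{Fefferman}), for which the range $4/3<p<4$ is studied in \cite{ADHPR}.

\begin{corollary}\label{meyerCor}
Let $\mathcal H_1,\ldots,\mathcal H_N$ be the Hilbert transforms along $N$ pairwise non-parallel directions in $\RR^2$. For $p=4$ and $p=4/3$,
\begin{equation}\label{meyerBound}
\Big\|\Big(\sum_j|\mathcal H_jf_j|^2\Big)^{1/2}\Big\|_p\leq C\log N\,\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_p.
\end{equation}
For equally spaced directions, the order $\log N$ is best possible.
\end{corollary}

\begin{remark}
The upper bounds require no separation of the directions and no relation between the apertures. Theorem \ref{roughThm} is stated only in the plane because the indicator of a circular cone in $\RR^n$, $n\geq3$, is not an $L^4$ multiplier. We make no claim about the optimal bound for sharp cutoffs when $2<p<4$.
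\end{remark}

\subsection{Proof Sketch}
We cut each cone into dyadic tubes $\omega$ and expand $\norm{Sf}_4^4$ as a sum of terms $\int|f_\omega|^2|f_{\omega'}|^2$. By the orthogonality argument of C\'ordoba \cite{Cordoba}, in each term the wider tube can be chopped into shorter pieces. These pieces look like rectangles in any direction that is not much farther from $\omega$ than $\omega'$ is. If many pairs can share one such direction, then Journ\'e's theorem controls all of them at once.

Lemma \ref{groupingLemma} below arranges the pairs into $O(\log N)$ classes. Each class is a union of groups that share a direction, and different groups in a class occupy essentially disjoint cones. The principle of repeatedly halving the number of directions comes from work on planar maximal functions by Katz \cite{Katz} and by Alfonseca, Soria and Vargas \cite{ASV}, though we do not use their theorems. Each class contributes $O(\norm{f}_4^2\norm{Sf}_4^2)$, and \eqref{smoothBound} follows.

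To pass to sharp cutoffs, we use a Whitney decomposition near each edge. Reassembling the pieces costs a factor $(\log N)^{1/2}$, as in the use of the Chang--Wilson--Wolff inequality \cite{CWW} by Grafakos, Honz\'ik and Seeger \cite{GHS}. We obtain the weighted inequality that we need directly, by a heat flow argument in the manner of Petermichl and Volberg \cite{PV}.

The lower bounds come from bushes of wave packets through the origin, one at each dyadic scale. The packets vanish at the origin but their projections do not, so $\log N$ scales pile up in $Sf$ and not in $f$.

\section{Definitions and Initial Reductions}\label{defnSection}
We write $X\lesssim Y$ if $X\leq CY$, where $C$ depends only on $n$ and $K$. By density we may take $f\in L^2\cap L^4$. The \emph{spectrum} of a function is the support of its Fourier transform. The classical results that we use are stated in Appendix \ref{appendix}.

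For $\xi=(\xi',\xi_n)$ with $\xi_n>0$, the \emph{slope} of $\xi$ is $\sigma=\xi'/\xi_n\in\RR^{n-1}$. On $\RR^{n-1}$, $|\cdot|$ denotes the maximum norm, $Q(c,r)=\{\sigma\colon|\sigma-c|\leq r\}$, and the \emph{double} of $Q(c,r)$ is $Q(c,2r)$. Fix a smooth $\psi\geq0$ supported in $[1/2,2]$ with $\sum_{k\in\ZZ}\psi(2^{-k}s)=1$ for $s>0$, and put $\psi_k(\xi)=\psi(2^{-k}\xi_n)$.

\begin{definition}
A \emph{tube} is a triple $\omega=(k,c,\delta)$ with $k\in\ZZ$, $c\in\RR^{n-1}$ and $\delta>0$. Its \emph{width} is $h_\omega=2^k\delta$. A \emph{bump} on $\omega$ is a function
\begin{equation*}
\phi_\omega(\xi)=\Phi\Big(\frac{\sigma-c}{\delta},\frac{\xi_n}{2^k}\Big),
\end{equation*}
where $\Phi$ is supported in $[-1,1]^{n-1}\times[1/2,2]$ and $\norm{\Phi}_{C^{2n}}\leq1$. We write $f_\omega=T_{\phi_\omega}f$.
\end{definition}

\begin{definition}
Let $V\subset\RR^{n-1}$ be finite and nonempty. A countable family $\Omega$ of tubes $\omega=(k_\omega,c_\omega,\delta_\omega)$ is \emph{$V$--admissible} if the following hold.
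\begin{enumerate}[label=(\roman*)]
\item For each $k$, the cubes $Q(c_\omega,2\delta_\omega)$ with $k_\omega=k$ have overlap $O(1)$.
\item $\dist(c_\omega,V)\leq10\delta_\omega$ for every $\omega\in\Omega$.
\end{enumerate}
\end{definition}

An admissible family may have infinitely many centers $c_\omega$. This freedom will be needed for Theorem \ref{roughThm}. All of our upper bounds follow from the next estimate.

\begin{proposition}\label{mainProp}
Let $\Omega$ be $V$--admissible, and let $\phi_\omega$ be a bump on $\omega$ for each $\omega\in\Omega$. Then
\begin{equation}\label{mainPropBound}
\Big\|\Big(\sum_{\omega\in\Omega}|f_\omega|^2\Big)^{1/2}\Big\|_4\lesssim\big(\log(2\#V)\big)^{1/2}\norm{f}_4.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{smoothThm}(i), assuming Proposition \ref{mainProp}]
After applying a fixed homogeneous partition of unity and permuting and reflecting the coordinates, we may assume that every $m_j$ is supported where $\xi_n>\|\xi\|/(2\sqrt n)$. Let
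\begin{equation*}
O_j=\{\sigma\colon|\sigma|<2\sqrt n,\ (\sigma,1)\in C(v_j,\delta_j)\}.
\end{equation*}
These are open convex sets with overlap at most $K$, and $D_j=\diam O_j\lesssim\delta_j$. The function $\tilde m_j(\sigma,s)=m_j(s\sigma,s)$ vanishes with all its derivatives when $\sigma\notin O_j$, and $|(s\partial_s)^a\partial_\sigma^\beta\tilde m_j|\lesssim\delta_j^{-|\beta|}$ for $a+|\beta|\leq4n$.

Let $\{\chi_Q\}$ be a Whitney partition of unity on $O_j$ (Property \ref{whitney}). For $i\geq0$, let $\mathcal W_{j,i}$ consist of those cubes $Q=Q(c,\delta)$ with $2^{-i-1}D_j<\delta\leq2^{-i}D_j$. Then $\#\mathcal W_{j,i}\lesssim2^{i(n-1)}$. By Taylor's theorem at a nearest point of the complement of $O_j$, for $Q\in\mathcal W_{j,i}$ the function $\psi_k(\xi)\chi_Q(\sigma)m_j(\xi)$ is $O(2^{-2ni})$ times a bump on $(k,c,\delta)$.

For fixed $i$, these tubes are admissible with respect to the set of their centers, which has $O(2^{i(n-1)}N)$ elements. We use the triangle inequality in $i$, Cauchy--Schwarz in $Q$, Property \ref{LP}, and \eqref{mainPropBound} to get
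\begin{equation*}
\norm{Sf}_4\lesssim\sum_{i\geq0}2^{i(n-1)/2}\,2^{-2ni}\,(i+\log N)^{1/2}\norm{f}_4\lesssim(\log N)^{1/2}\norm{f}_4.\qedhere
\end{equation*}
\end{proof}

Sections \ref{orthogonalitySection} and \ref{countingSection} prove Proposition \ref{mainProp}. By monotone convergence we may assume there that $\Omega$ is finite.

\section{Orthogonality Considerations}\label{orthogonalitySection}
Fix a smooth $\varrho$ supported in $(-1,1)$ with $\sum_{b\in\ZZ}\varrho(s-b)=1$. Given a tube $\omega=(k,c,\delta)$ and a number $\theta\geq\delta$, put
\begin{equation}\label{pieces}
\ell=\frac{h_\omega}{100\,\theta},\qquad
\phi_{\omega,\theta,b}(\xi)=\phi_\omega(\xi)\,\varrho(\xi_n/\ell-b),\qquad
f_{\omega,\theta,b}=T_{\phi_{\omega,\theta,b}}f.
\end{equation}
Then $f_\omega=\sum_bf_{\omega,\theta,b}$, and only $O(\theta/\delta)$ of the terms are nonzero.

\begin{lemma}\label{pairLemma}
Let $\omega=(k,c,\delta)$ and $\omega'=(k',c',\delta')$ satisfy $h_{\omega'}\leq h_\omega$. If $\delta\leq\theta\leq201(|c-c'|+\delta)$, then
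\begin{equation*}
\int|f_\omega|^2|f_{\omega'}|^2\lesssim\sum_b\int|f_{\omega,\theta,b}|^2|f_{\omega'}|^2.
\end{equation*}
\end{lemma}
\begin{proof}
If $|c-c'|<\delta$, then $\theta\lesssim\delta$. There are only $O(1)$ terms, and Cauchy--Schwarz suffices.

Otherwise $\theta\lesssim|c-c'|$, so $|c-c'|\ell\gtrsim h_\omega$. Let $\Lambda(\xi)=\xi'-c'\xi_n$. On the support of $\phi_{\omega'}$ we have $|\Lambda|\leq2h_{\omega'}\leq2h_\omega$. On the support of $\phi_{\omega,\theta,b}$ we have $|\xi'-c\xi_n|\leq2h_\omega$ and $|\xi_n-b\ell|\leq\ell$. Hence on the spectrum of $f_{\omega,\theta,b}f_{\omega'}$,
\begin{equation*}
|\Lambda(\xi)-(c-c')b\ell|\leq4h_\omega+|c-c'|\ell\lesssim|c-c'|\ell.
\end{equation*}
These spectra have bounded overlap as $b$ varies, so the lemma follows from Plancherel's theorem.
\end{proof}

The next lemma treats all pieces at once, provided their lengths are chosen relative to a single slope $z$.

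\begin{lemma}\label{singleSlopeLemma}
Let $\Omega$ be admissible and let $z\in\RR^{n-1}$. Put $\theta_\omega=|c_\omega-z|+\delta_\omega$ and
\begin{equation*}
G_zf=\Big(\sum_{\omega\in\Omega}\sum_b|f_{\omega,\theta_\omega,b}|^2\Big)^{1/2}.
\end{equation*}
Then $\norm{G_zf}_4\lesssim\norm{f}_4$, uniformly in $z$ and $V$.
\end{lemma}
\begin{proof}
The shear $\xi\mapsto(\xi'-z\xi_n,\xi_n)$ translates all slopes by $-z$, so we may assume $z=0$. Fix $\omega=(k,c,\delta)$ and $b$ with $\phi_{\omega,\theta_\omega,b}\not\equiv0$, and let $t=b\ell$. Then
\begin{equation}\label{tiltBound}
\ell\leq2^k/100,\qquad(|c|+\delta)\ell=\delta2^k/100,\qquad0.49\leq2^{-k}t\leq2.01.
\end{equation}
Consider the axis-parallel rectangle
\begin{equation*}
R_{\omega,b}=Q\big(ct,\tfrac32\delta t\big)\times[t-\ell,t+\ell].
\end{equation*}
On the support of $\phi_{\omega,\theta_\omega,b}$ we have $|\xi'-ct|\leq\delta t+(|c|+\delta)\ell\leq\frac32\delta t$, so this support lies in $R_{\omega,b}$. On $R_{\omega,b}$ we have $|\xi'-c\xi_n|\leq\frac32\delta\xi_n+\frac32(|c|+\delta)\ell\leq2\delta\xi_n$. Thus
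\begin{equation}\label{rectangleInTube}
R_{\omega,b}\subset\{\xi\colon2^{k-2}<\xi_n<2^{k+2},\ \sigma\in Q(c,2\delta)\}.
\end{equation}

We claim that the rectangles split into $O(1)$ families of disjoint rectangles. If one cube meets another that is at least as large, then the latter contains a vertex of the former. So for fixed $k$, each cube $Q(c_\omega,2\delta_\omega)$ meets only $O(1)$ such cubes of equal or greater size. Coloring greedily from largest to smallest, we can use $O(1)$ colors so that cubes of the same color are disjoint. Now sort the rectangles by color, by $k$ modulo $4$, and by $b$ modulo $3$. By \eqref{rectangleInTube}, this proves the claim.

In the coordinates $\xi=(ct+h_\omega\eta',\,t+\ell\eta_n)$ we have
\begin{equation*}
\frac{\xi_n}{2^k}=\frac{t+\ell\eta_n}{2^k},\qquad
\frac{\sigma-c}{\delta}=\frac{\eta'-(c\ell/h_\omega)\eta_n}{\xi_n/2^k}.
\end{equation*}
By \eqref{tiltBound}, as a function of $\eta$ the symbol $\phi_{\omega,\theta_\omega,b}$ has bounded support and bounded $C^{2n}$ norm. Its kernel is therefore dominated by an $L^1$--normalized dilate, along the coordinate axes, of $\prod_i(1+|x_i|)^{-2}$. Consequently
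\begin{equation*}
|f_{\omega,\theta_\omega,b}|\lesssim M_1\cdots M_n\big(T_{\one_{R_{\omega,b}}}f\big),
\end{equation*}
where $M_i$ is the Hardy--Littlewood maximal operator in the $i$th variable. Properties \ref{FS} and \ref{journe} finish the proof.
\end{proof}

Finally, we need to be able to sum over essentially disjoint cones without any loss.

\begin{lemma}\label{ellFourLemma}
Let $\{Q_\nu\}$ be finitely many cubes in $\RR^{n-1}$ whose doubles have overlap $O(1)$. There are multiplier operators $P_\nu$, whose symbols equal $1$ on $\{\xi_n>0,\ \sigma\in Q_\nu\}$, such that
\begin{equation*}
\sum_\nu\norm{P_\nu f}_4^4\lesssim\norm{f}_4^4.
\end{equation*}
\end{lemma}
\begin{proof}
Fix a smooth $\chi$ that is supported in $Q(0,2)$ and equals $1$ on $Q(0,1)$. Let $\mu(\xi)=\one_{\{\xi_n>0\}}\chi(\sigma)$, which is homogeneous of degree $0$ and smooth away from the origin. If $Q_\nu=Q(x_\nu,s_\nu)$, let $P_\nu$ have the symbol $\mu\big((\xi'-x_\nu\xi_n)/s_\nu,\,\xi_n\big)$. Then $P_\nu$ is the conjugate of $T_\mu$ by a linear change of variables. Let $M_\nu^\#$ be the conjugate of the sharp maximal operator by the same change of variables.

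Consider the sublinear operator $\mathcal Tf(\nu,x)=M_\nu^\#P_\nu f(x)$, with counting measure in $\nu$. By Property \ref{sharp}, $\norm{\mathcal Tf}_\infty\lesssim\norm{f}_\infty$. The symbols have bounded overlap, so
\begin{equation*}
\norm{\mathcal Tf}_2^2\lesssim\sum_\nu\norm{P_\nu f}_2^2\lesssim\norm{f}_2^2.
\end{equation*}
Marcinkiewicz interpolation gives $\sum_\nu\|M_\nu^\#P_\nu f\|_4^4\lesssim\norm{f}_4^4$. To conclude, use $\norm{P_\nu f}_4\lesssim\|M_\nu^\#P_\nu f\|_4$, again from Property \ref{sharp}.
\end{proof}

\section{Counting interactions between pairs of tubes}\label{countingSection}
For an ordered pair of tubes, write $\theta(\omega,\omega')=|c_\omega-c_{\omega'}|+\delta_\omega$. The following lemma is the only step that uses the cardinality of $V$.

\begin{lemma}\label{groupingLemma}
Let $\Omega$ be finite and $V$--admissible, and let $L=\lfloor\log_2\#V\rfloor$. There is a partition
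\begin{equation*}
\Omega\times\Omega=\bigsqcup_{g=0}^L\bigsqcup_\nu\mathcal P_{g,\nu}
\end{equation*}
with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For each $(g,\nu)$ there is a slope $z_{g,\nu}$ such that $|c_\omega-z_{g,\nu}|\leq200\,\theta(\omega,\omega')$ for all $(\omega,\omega')\in\mathcal P_{g,\nu}$.
\item For each $g<L$ there are cubes $\{Q_{g,\nu}\}_\nu$, whose doubles have overlap $O(1)$, such that $Q(c_\omega,\delta_\omega)\subset Q_{g,\nu}$ and $c_{\omega'}\in Q_{g,\nu}$ for all $(\omega,\omega')\in\mathcal P_{g,\nu}$.
\item For $g=L$ there is only one value of $\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\epsilon=1/100$. For $0\leq g\leq L$ and $x\in\RR^{n-1}$, define
\begin{equation*}
r_g(x)=\min\{r\geq0\colon\#(V\cap Q(x,r))\geq2^g\},
\end{equation*}
and set $r_{L+1}=\infty$. The functions $r_0\leq\cdots\leq r_L$ are $1$--Lipschitz, and $r_g>0$ for $g\geq1$. By admissibility, $\epsilon r_0(c_\omega)\leq\delta_\omega$. Hence each pair has a unique \emph{class} $g\in\{0,\ldots,L\}$, determined by
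\begin{equation}\label{classDefn}
\epsilon r_g(c_\omega)\leq\theta(\omega,\omega')<\epsilon r_{g+1}(c_\omega).
\end{equation}

Fix $g<L$ and write $r=r_{g+1}$. We divide the centers $c_\omega$ into groups as follows. Having formed groups $1,\ldots,\nu-1$, let $x_\nu$ maximize $r$ among the remaining centers. Group $\nu$ consists of the remaining centers that lie in $Q(x_\nu,\epsilon r(x_\nu))$. Let $\mathcal P_{g,\nu}$ be the set of pairs of class $g$ with $c_\omega$ in group $\nu$, and let $Q_{g,\nu}=Q(x_\nu,2\epsilon r(x_\nu))$.

For a pair in $\mathcal P_{g,\nu}$ we have $\theta(\omega,\omega')<\epsilon r(c_\omega)\leq\epsilon r(x_\nu)$, which gives the inclusions in (ii). Suppose that $y$ lies in the double of $Q_{g,\nu}$. Since $r$ is $1$--Lipschitz, $r(y)/2\leq r(x_\nu)\leq2r(y)$. All such points $x_\nu$ lie within $8\epsilon r(y)$ of $y$, and they are $\epsilon r(y)/2$--separated by construction. There are $O(1)$ of them, which proves (ii).

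Let $z=z_{g,\nu}$ minimize $r_g$ among the centers in group $\nu$. We claim that every center $c$ in this group satisfies
\begin{equation}\label{apexBound}
|c-z|\leq2r_g(c).
\end{equation}
If $r_g(c)\geq r(x_\nu)/2$, this holds because $|c-z|\leq2\epsilon r(x_\nu)$. Otherwise $r_g(z)\leq r_g(c)<r(x_\nu)/2$. The cubes $Q(c,r_g(c))$ and $Q(z,r_g(z))$ then both lie in $Q\big(x_\nu,(\frac12+\epsilon)r(x_\nu)\big)$, which contains fewer than $2^{g+1}$ points of $V$. Each of the two cubes contains at least $2^g$ points of $V$, so they intersect. This gives \eqref{apexBound}.

For $g=L$, place all centers in one group and let $z$ minimize $r_L$ among them. Since $\#V<2^{L+1}$, the same counting argument gives \eqref{apexBound}. In every case, (i) follows from \eqref{apexBound} and \eqref{classDefn}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mainProp}]
Let $W=\sum_\omega|f_\omega|^2$. Since $\Omega$ is finite, $\norm{W}_2<\infty$. By symmetry,
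\begin{equation}\label{expansion}
\norm{W}_2^2\leq2\sum_{g=0}^L\sum_\nu I_{g,\nu},\qquad
I_{g,\nu}=\sum_{\substack{(\omega,\omega')\in\mathcal P_{g,\nu}\\h_{\omega'}\leq h_\omega}}\int|f_\omega|^2|f_{\omega'}|^2.
\end{equation}
Fix $g<L$. Let $P_\nu$ be the operators that Lemma \ref{ellFourLemma} attaches to the cubes $Q_{g,\nu}$, and let $W_\nu$ be the sum of $|f_{\omega'}|^2$ over all $\omega'$ with $c_{\omega'}\in Q_{g,\nu}$. For $g=L$, let $P_\nu$ be the identity and let $W_\nu=W$. In both cases
\begin{equation}\label{twoSums}
\sum_\nu\norm{P_\nu f}_4^4\lesssim\norm{f}_4^4,\qquad\sum_\nu W_\nu\lesssim W.
\end{equation}

Let $(\omega,\omega')$ be a pair occurring in $I_{g,\nu}$. By Lemma \ref{groupingLemma}(i), the number $\theta_\omega=|c_\omega-z_{g,\nu}|+\delta_\omega$ is at most $201\,\theta(\omega,\omega')$, so Lemma \ref{pairLemma} applies with $\theta=\theta_\omega$. Note that $\theta_\omega$ does not depend on $\omega'$. Furthermore, the symbol of $P_\nu$ equals $1$ on the support of $\phi_\omega$. Summing over the pairs and applying Lemma \ref{singleSlopeLemma}, we obtain
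\begin{equation*}
I_{g,\nu}\lesssim\int\big(G_{z_{g,\nu}}P_\nu f\big)^2\,W_\nu\lesssim\norm{P_\nu f}_4^2\norm{W_\nu}_2.
\end{equation*}
By Cauchy--Schwarz and \eqref{twoSums},
\begin{equation*}
\sum_\nu I_{g,\nu}\lesssim\norm{f}_4^2\Big(\int\sum_\nu W_\nu^2\Big)^{1/2}\lesssim\norm{f}_4^2\norm{W}_2.
\end{equation*}
Inserting this into \eqref{expansion} gives $\norm{W}_2\lesssim(L+1)\norm{f}_4^2$, which is \eqref{mainPropBound}.
\end{proof}

\section{The Heat Flow and its Implications}\label{heatSection}
In this section $n=2$. For $a\in\RR$, let $e_a=(1,-a)$ and $\partial_a=e_a\cdot\nabla$. Let $H_t^a$ be the heat semigroup along the lines parallel to $e_a$. It has symbol $e^{-t(\xi_1-a\xi_2)^2}$, and
\begin{equation}\label{heatFormula}
H_t^aF(x)=\int_\RR F(x+\sqrt t\,y\,e_a)\,\Gamma(y)\,dy,\qquad\Gamma(y)=(4\pi)^{-1/2}e^{-y^2/4}.
\end{equation}

\begin{lemma}\label{weightLemma}
Let $V\subset\RR$ with $\#V\leq N$, and let $w\geq0$ belong to $L^2\cap L^\infty(\RR^2)$. There is a weight $\tilde w$ with $\norm{\tilde w}_2\lesssim\norm{w}_2$ such that, for all $a\in V$ and $g\in L^2(\RR^2)$,
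\begin{equation}\label{weightBound}
\int|g|^2w\lesssim\log N\int_0^\infty\!\!\int H_t^a\big(|\partial_aH_t^ag|^2\big)\,\tilde w\,dx\,dt.
\end{equation}
\end{lemma}
\begin{proof}
Let $\vartheta=1/\log N$ and $\gamma=1-\vartheta/3$. We first work on $\RR$, with $H_t=e^{t\partial_x^2}$, and show that
\begin{equation}\label{oneDimBound}
\int|g|^2w\leq\frac{12}{\vartheta}\int_0^\infty\!\!\int|\partial_xH_tg|^2\,\big(H_t(w^{1/\gamma})\big)^\gamma\,dx\,dt
\end{equation}
for $g\in L^2(\RR)$ and bounded $w\geq0$. Since $\iint|\partial_xH_tg|^2<\infty$, dominated convergence lets us assume that $w$ is bounded below by a positive constant. Put $u=H_tg$, $m=H_t(w^{1/\gamma})$ and $B=|u|^2m^\gamma$. Then
\begin{align*}
B_{xx}-B_t&=2|u_x|^2m^\gamma+4\gamma\operatorname{Re}(\bar uu_x)m^{\gamma-1}m_x-\gamma(1-\gamma)|u|^2m^{\gamma-2}m_x^2\\
&\leq\Big(2+\frac{4\gamma}{1-\gamma}\Big)|u_x|^2m^\gamma\leq\frac{12}{\vartheta}|u_x|^2m^\gamma,
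\end{align*}
where we completed the square in $|u|m^{\gamma/2-1}|m_x|$. For $t>0$ we have $\int B_{xx}\,dx=0$. Moreover, $\int B\,dx$ tends to $\int|g|^2w$ as $t\to0$ and to $0$ as $t\to\infty$. Integrating in $x$ and $t$ gives \eqref{oneDimBound}.

Return to the plane. Let $M^a$ be the Hardy--Littlewood maximal operator along $e_a$, and set
\begin{equation*}
w_a=\big(M^a(w^{3/2})\big)^{2/3},\qquad\tilde w=w+\frac1N\sum_{a\in V}w_a.
\end{equation*}
Since $M^a$ is bounded on $L^{4/3}$, we have $\norm{\tilde w}_2\lesssim\norm{w}_2$. Also $\big(H_t^a(w^{3/2})(x)\big)^{2/3}\lesssim w_a(x+se_a)$ whenever $|s|\leq\sqrt t$. Averaging in $s$ shows that $\big(H_t^a(w^{3/2})\big)^{2/3}\lesssim H_t^aw_a$. By H\"older's inequality and the identity $N^\vartheta=e$,
\begin{equation*}
\big(H_t^a(w^{1/\gamma})\big)^\gamma\leq(H_t^aw)^{1-\vartheta}\big(H_t^a(w^{3/2})\big)^{2\vartheta/3}
\lesssim H_t^aw+\frac1NH_t^aw_a\leq H_t^a\tilde w.
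\end{equation*}
Now apply \eqref{oneDimBound} on each line parallel to $e_a$, and use that $H_t^a$ is self-adjoint.
\end{proof}

\begin{proof}[Proof of \eqref{roughBound}]
Intersect the sectors with $\{|\xi_1|<\xi_2\}$ and with its three rotations by right angles. By the triangle inequality and symmetry, we may assume that $m_j=\one_{\{\xi_2>0\}}\one_{I_j}(\sigma)$, where the $I_j\subset(-1,1)$ are disjoint open intervals. Let $a_j$ be the left endpoint of $I_j$, and let $V=\{a_j\}$.

Let $\rho=9/8$. Fix a smooth $\beta$ supported in $[1,5/4]$ with $\sum_{l\in\ZZ}\beta(\rho^ls)=1$ for $s>0$, and define
\begin{equation*}
\beta_{j,l}(\sigma)=\beta\big(4\rho^l(\sigma-a_j)/|I_j|\big),\qquad\chi_j^-=\sum_{l\geq0}\beta_{j,l}.
\end{equation*}
Let $\chi_j^+$ be the reflection of $\chi_j^-$ about the midpoint of $I_j$. The remainder $\one_{I_j}-\chi_j^--\chi_j^+$ yields a bounded multiple of a symbol adapted to the $j$th sector, so Theorem \ref{smoothThm}(i) takes care of it. By symmetry it suffices to treat $\chi_j^-$.

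Let $g_{j,k}$ be the result of applying the multiplier $\chi_j^-(\sigma)\psi_k(\xi)$ to $f$. By Property \ref{LP}, it is enough to prove
\begin{equation}\label{roughGoal}
\Big\|\sum_{j,k}|g_{j,k}|^2\Big\|_2\lesssim(\log N)^2\norm{f}_4^2.
\end{equation}
By duality and Lemma \ref{weightLemma}, the left side is $O(\log N\,\norm{\mathcal G}_4^2)$, where
\begin{equation*}
\mathcal G^2=\sum_{j,k}\int_0^\infty H_t^{a_j}\Big(\big|\sqrt t\,\partial_{a_j}H_t^{a_j}g_{j,k}\big|^2\Big)\frac{dt}{t}.
\end{equation*}
Thus we must show that $\norm{\mathcal G}_4^2\lesssim\log N\norm{f}_4^2$.

The function $\beta_{j,l}$ is supported in $Q(c_{j,l},\delta_{j,l})$, where $\delta_{j,l}=\rho^{-l}|I_j|/32$ and $c_{j,l}=a_j+9\delta_{j,l}$. For $l\geq0$, the doubles of these intervals lie in $I_j$ and have bounded overlap. Hence the tubes $(k,c_{j,l},\delta_{j,l})$ with $l\geq0$ form a $V$--admissible family.

By \eqref{heatFormula}, the integrand in $\mathcal G^2$ is the $\Gamma(y)\,dy$--average of $|T_mf|^2$, where
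\begin{equation*}
m(\xi)=iu\,e^{-u^2+iyu}\,\chi_j^-(\sigma)\psi_k(\xi),\qquad u=\sqrt t\,\xi_2(\sigma-a_j).
\end{equation*}
For each $(j,k)$, substitute $\sqrt t=\tau/(2^k\delta_{j,p})$ with $p\in\ZZ$ and $1\leq\tau<\rho$. Expand $\chi_j^-$ as the sum of the $\beta_{j,l}$, and write $l=p+d$. Let $m^{d,\tau,y}_{j,k,l}$ denote the resulting term of $m$. In the coordinates $\eta_1=(\sigma-c_{j,l})/\delta_{j,l}$ and $\eta_2=\xi_2/2^k$,
\begin{equation*}
u=\tau\rho^{-d}\,\eta_2\,(9+\eta_1).
\end{equation*}
So $u$ is comparable to $\rho^{-d}$ on the support of this term. The factor $u$ is small when $d>0$, and the Gaussian is small when $d<0$. It follows that $m^{d,\tau,y}_{j,k,l}$ is $O(\rho^{-|d|}(1+|y|)^4)$ times a bump on $(k,c_{j,l},\delta_{j,l})$.

We apply Minkowski's inequality in $d$ and then in $(\tau,y)$, followed by Proposition \ref{mainProp}:
\begin{align*}
\norm{\mathcal G}_4&\lesssim\sum_{d\in\ZZ}\Big(\int_1^\rho\!\!\int_\RR\Big\|\sum_{j,k}\sum_{l\geq0}\big|T_{m^{d,\tau,y}_{j,k,l}}f\big|^2\Big\|_2\,\Gamma(y)\,dy\,d\tau\Big)^{1/2}\\
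&\lesssim\sum_{d\in\ZZ}\rho^{-|d|}(\log N)^{1/2}\norm{f}_4\lesssim(\log N)^{1/2}\norm{f}_4.
\end{align*}
This proves \eqref{roughGoal}.
\end{proof}

Let $\Pi_a$ be the projection onto the frequencies with $\xi_1-a\xi_2>0$. It is a linear combination of the identity and the Hilbert transform along $e_a$. The next lemma is Meyer's modulation argument \cite{Fefferman}, applied to sectors.

\begin{lemma}\label{transferLemma}
Let $a_1<b_1<a_2<\cdots<a_N<b_N$, and let $S$ be the square function of the sectors $\{\xi_2>0,\ a_j<\sigma<b_j\}$. Then
\begin{equation*}
\Big\|\Big(\sum_j|\Pi_{a_j}f_j|^2\Big)^{1/2}\Big\|_4\lesssim\norm{S}_{L^4\to L^4}\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_4.
\end{equation*}
\end{lemma}
\begin{proof}
By density we may assume that each $f_j$ has compact spectrum. For signs $\varepsilon_j$, put $f=\sum_j\varepsilon_je^{iR(a_jx_1+x_2)}f_j$. If $R$ is large, then the spectrum of the $j$th term has slopes close to $a_j$. It therefore misses every sector but the $j$th, and the part inside that sector is the part with $\xi_1-a_j\xi_2>0$. Hence $(Sf)^2=\sum_j|\Pi_{a_j}f_j|^2$. Average $\norm{f}_4^4$ over the signs.
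\end{proof}

Each direction in the plane is parallel to some $e_a$, possibly after swapping the coordinates. Lemma \ref{transferLemma} and \eqref{roughBound} thus give \eqref{meyerBound} for $p=4$. The case $p=4/3$ follows by duality.

\section{Lower bounds}\label{lowerSection}
In this section $N$ is large. We call a finite set $\{c_j\}\subset[0,1]$ \emph{uniform} if, for some fixed $A'$, its points are $1/(A'N)$--separated and every subinterval of $[0,1]$ of length $A'/N$ contains one of them. Implicit constants may depend on $A'$, but not on $N$.

Given a function $\Phi$ on $\RR^2$ and an integer $J$, define
\begin{equation*}
\Phi_{j,k}(x)=2^{k/2}\,\Phi\big(2^kx_1,\,2^k(x_2+c_jx_1)\big),\qquad
F_J[\Phi]=\sum_{k=0}^J\sum_j|\Phi_{j,k}|^2.
\end{equation*}
We shall let $J\to\infty$ with $N$ fixed.

\begin{lemma}\label{bushLemma}
Let $\{c_j\}$ be uniform.
\begin{enumerate}[label=(\roman*)]
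\item Suppose that $|\Phi(y)|\geq1$ whenever $|y_1|\leq\sqrt N$ and $|y_2|\leq\kappa$, where $0<\kappa\leq1/2$ is fixed. Then
\begin{equation*}
\liminf_{J\to\infty}J^{-1}\norm{F_J[\Phi]}_2^2\gtrsim_\kappa N^2(\log N)^2.
\end{equation*}
\item Suppose that $|\Phi(y)|^2\lesssim(|y_1|/N)^\alpha(1+|y_1|/N)^{-10}(1+|y_2|)^{-10}$, where $\alpha\in\{0,1\}$. Then
\begin{equation*}
\limsup_{J\to\infty}J^{-1}\norm{F_J[\Phi]}_2^2\lesssim N^2(\log N)^{2(1-\alpha)}.
\end{equation*}
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $2^{-J}\sqrt N\leq x_1\leq1$ and $0\leq-x_2/x_1\leq1$. There are $\gtrsim\log N$ integers $k$ with $1\leq2^kx_1\leq\sqrt N$, and all of them lie in $[0,J]$. For each such $k$, there are $\gtrsim_\kappa N/(2^kx_1)$ indices $j$ with $2^k|x_2+c_jx_1|\leq\kappa$. Thus $F_J[\Phi](x)\gtrsim_\kappa N\log N/x_1$. Squaring and integrating over this region gives (i).

(ii) First suppose $|x_2|\leq2|x_1|$, and put $u_k=2^k|x_1|$. The numbers $2^k(x_2+c_jx_1)$ are $u_k/(A'N)$--separated, so
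\begin{equation*}
\sum_j(1+2^k|x_2+c_jx_1|)^{-10}\lesssim\min(N,\,1+N/u_k).
\end{equation*}
Consequently
\begin{equation*}
F_J[\Phi](x)\lesssim\frac{N}{|x_1|}\sum_{k\in\ZZ}\min\Big(u_k,1+\frac{u_k}{N}\Big)\Big(\frac{u_k}{N}\Big)^\alpha\Big(1+\frac{u_k}{N}\Big)^{-10}\lesssim\frac{N(\log N)^{1-\alpha}}{|x_1|}.
\end{equation*}
If instead $|x_2|>2|x_1|$, then $|x_2+c_jx_1|\geq|x_2|/2$ for all $j$, and
\begin{equation*}
F_J[\Phi](x)\lesssim N\sum_k2^k(1+2^k|x_2|)^{-10}\lesssim N/|x_2|.
\end{equation*}
So $F_J[\Phi](x)\lesssim N(\log N)^{1-\alpha}/\|x\|$ everywhere. We use this bound for $2^{-J}\leq\|x\|\leq1$. We also have $|\Phi_{j,k}(x)|^2\leq C_N2^k(1+2^k\|x\|)^{-9}$. Hence the regions $\|x\|\leq2^{-J}$ and $\|x\|\geq1$ contribute to $\norm{F_J[\Phi]}_2^2$ an amount that is bounded independently of $J$.
\end{proof}

In both examples below we attach independent random signs $\varepsilon_{j,k}$ to the packets $\Phi_{j,k}$. We then use the following form of Khintchine's inequality: for vectors $z_i$ in a Hilbert space,
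\begin{equation}\label{khintchine}
\Big(\sum_i\|z_i\|^2\Big)^2\leq\mathbb E\Big\|\sum_i\varepsilon_iz_i\Big\|^4\leq3\Big(\sum_i\|z_i\|^2\Big)^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{smoothThm}(ii)]
First let $n=2$. Discarding some of the $m_j$ only decreases $S$. We keep a subfamily whose directions have slopes $c_j\in[0,1]$, with consecutive gaps between $20A/N$ and $CA/N$, so that $\{c_j\}$ is uniform. In the half-plane $\xi_2>0$, the symbol $m_j$ equals $1$ where $|\sigma-c_j|\leq1/(2N)$ and vanishes where $|\sigma-c_j|\geq3A/N$.

Choose smooth functions $b_+,b_-\geq0$ with integral $1$, supported in $[-1/2,1/2]$ and $[4A,5A]$ respectively. Define
\begin{equation*}
\Psi^\pm(y)=\int\psi(\eta_2)\,b_\pm(\eta_1/\eta_2)\,e^{iy\cdot\eta}\,d\eta,
\end{equation*}
and put
\begin{equation*}
\Phi^+(y)=\Psi^+(y_1/N,y_2),\qquad\Phi(y)=(\Psi^+-\Psi^-)(y_1/N,y_2).
\end{equation*}
The frequency $\eta$ gives rise to a frequency of $\Phi_{j,k}$ with slope $c_j+\eta_1/(N\eta_2)$. Therefore $T_{m_j}\Phi_{j,k}=\Phi^+_{j,k}$, while $T_{m_j}\Phi_{j',k}=0$ for $j'\neq j$. Testing $S$ on $f=\sum_{j,k}\varepsilon_{j,k}\Phi_{j,k}$ and using \eqref{khintchine}, we get
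\begin{equation}\label{testInequality}
\norm{F_J[\Phi^+]}_2^2\leq3\norm{S}_{L^4\to L^4}^4\norm{F_J[\Phi]}_2^2.
\end{equation}

Since $\Psi^+(0)>0$, a fixed multiple of $\Phi^+$ satisfies the hypothesis of Lemma \ref{bushLemma}(i). Since $b_+$ and $b_-$ have the same integral, the Schwartz function $\Psi^+-\Psi^-$ vanishes on the line $y_1=0$. Thus $\Phi$ satisfies the hypothesis of Lemma \ref{bushLemma}(ii) with $\alpha=1$. Dividing \eqref{testInequality} by $J$ and letting $J\to\infty$ gives $\norm{S}_{L^4\to L^4}^4\gtrsim_A(\log N)^2$.

For $n\geq3$, rotate the great circle into the plane of the first two coordinates. Multiply each packet by $g(x''/R)$, where $x''$ denotes the remaining coordinates and $g\neq0$ is a Schwartz function with compact spectrum. There are finitely many packets. The part of each spectrum that comes from $b_+$ is a compact subset of the open cone $C(v_j,1/N)$, and each part stays a positive distance away from the cones that it is supposed to avoid. So the identities for $T_{m_j}\Phi_{j',k}$ persist when $R$ is large. Both sides of \eqref{testInequality} are multiplied by the same factor, and the proof is complete.
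\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{roughThm} and Corollary \ref{meyerCor}]
Let $\{c_j\}$ be uniform, and let $\mathsf M$ be the norm of $(f_j)\mapsto(\Pi_{c_j}f_j)$ on $L^4(\ell^2)$. We shall show that $\mathsf M\gtrsim\log N$.

This suffices. Among $N$ equally spaced directions, those parallel to some $e_c$ with $c\in[0,1]$ give a uniform set, which settles Corollary \ref{meyerCor}. For $N$ equal sectors, keep every second sector among those whose slopes lie in $[0,1]$. The left endpoints of their slope intervals form a uniform set, so Lemma \ref{transferLemma} settles Theorem \ref{roughThm}.

Let $\chi$ be smooth and even, equal to $1$ on $[-1,1]$, supported in $[-2,2]$, and nonincreasing on $[0,\infty)$. Put
\begin{equation*}
U(s)=\int_\RR\frac{\chi(\zeta)-\chi(N\zeta)}{\zeta}e^{is\zeta}\,d\zeta,\qquad
U^+(s)=\int_0^\infty\frac{\chi(\zeta)-\chi(N\zeta)}{\zeta}e^{is\zeta}\,d\zeta.
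\end{equation*}
We have $U(s)=i\big(\Sigma(s)-\Sigma(s/N)\big)$, where $\Sigma(s)=\int\chi(\zeta)\sin(s\zeta)\,d\zeta/\zeta$ is odd and has Schwartz derivative. It follows that $|U(s)|\lesssim(1+|s|/N)^{-10}$.

Now let $|s|\leq\sqrt N$. For $0<\zeta\leq1/|s|$, the integrand of $U^+(s)$ has nonnegative real part, which is at least $1/(2\zeta)$ on $[2/N,N^{-1/2}]$. For $\zeta\geq1/|s|$, the amplitude equals $\chi(\zeta)/\zeta$. This is nonincreasing and at most $|s|$, so the contribution of this range is $O(1)$. Hence $|U^+(s)|\gtrsim\log N$.

Fix a Schwartz function $g$ on $\RR$ with $g(0)=1$. Let $\Phi(y)=U(y_1)g(y_2)$ and $\Phi^+(y)=U^+(y_1)g(y_2)$. Then $\Pi_{c_j}\Phi_{j,k}=\Phi^+_{j,k}$. Testing on $f_j=\sum_k\varepsilon_{j,k}\Phi_{j,k}$ and using \eqref{khintchine} gives
\begin{equation*}
\norm{F_J[\Phi^+]}_2^2\leq3\,\mathsf M^4\norm{F_J[\Phi]}_2^2.
\end{equation*}
Apply Lemma \ref{bushLemma}(i) to $C\Phi^+/\log N$, and Lemma \ref{bushLemma}(ii) with $\alpha=0$ to $\Phi$. Letting $J\to\infty$, we find
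\begin{equation*}
N^2(\log N)^6\lesssim\mathsf M^4N^2(\log N)^2,
\end{equation*}
so $\mathsf M\gtrsim\log N$.
\end{proof}

\appendix
\section{Classical Estimates}\label{appendix}
We collect here the results that were used without proof. All constants depend only on the dimension. See \cite{Stein70,Stein93} for background.

\begin{property}[Hilbert-valued Littlewood--Paley inequality]\label{LP}
If the functions $g_\alpha\in L^2\cap L^4$ have spectrum in $\{\xi_n\geq0\}$, then
\begin{equation*}
\Big\|\Big(\sum_\alpha|g_\alpha|^2\Big)^{1/2}\Big\|_4\lesssim\Big\|\Big(\sum_{\alpha,k}|T_{\psi_k}g_\alpha|^2\Big)^{1/2}\Big\|_4.
\end{equation*}
\end{property}

\begin{property}[Journ\'e \cite{Journe}]\label{journe}
If $\mathcal R$ is a family of disjoint axis-parallel rectangles in $\RR^n$, then $\big\|(\sum_{R\in\mathcal R}|T_{\one_R}f|^2)^{1/2}\big\|_4\lesssim\norm{f}_4$.
\end{property}

\begin{property}[Fefferman--Stein \cite{FS71}]\label{FS}
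The Hardy--Littlewood maximal operator in any one variable is bounded on $L^4(\RR^n;\ell^2)$.
\end{property}

\begin{property}[The sharp maximal function \cite{FS72}]\label{sharp}
Let $M^\#g(x)$ be the supremum of the mean oscillation of $g$ over cubes containing $x$. For $g\in L^2$ we have $\|M^\#g\|_2\lesssim\norm{g}_2$ and $\norm{g}_4\lesssim\|M^\#g\|_4$. If $\mu$ is homogeneous of degree $0$ and smooth away from the origin, then $\|M^\#T_\mu f\|_\infty\leq C_\mu\norm{f}_\infty$ for $f\in L^2\cap L^\infty$.
\end{property}

\begin{property}[Whitney partitions of unity]\label{whitney}
Every bounded open set $O\subset\RR^{n-1}$ has a smooth partition of unity $\{\chi_Q\}$ with the following properties. Each $\chi_Q$ is supported in a cube $Q=Q(c,\delta)$, where $\delta$ is comparable to $\dist(c,O^c)$, and $|\partial^\beta\chi_Q|\leq C_\beta\delta^{-|\beta|}$. The doubles of the cubes lie in $O$ and have bounded overlap.
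\end{property}

\end{document}
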